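\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mcalK}{\mathcal{K}}

\title{\bf The inverse Born series on graphs by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chung, Gilbert, Hoskins and Schotland that the inverse Born series recovers a vertex potential from small boundary data, with the same radius of convergence in every $\ell^p$ norm. One induction, based on the triangle inequality, proves convergence, identifies the limit and bounds the truncation error. No complex analysis, implicit function theorem or fixed point theorem is used. For nonnegative potentials, no a priori bound on the potential is needed.
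\end{abstract}

\section{Introduction}

Optical tomography on a graph asks for the absorption at the interior vertices, given the response at the boundary to sources placed on the boundary. Let $V$ be the set of interior vertices of a finite graph and $\delta V$ its vertex boundary, so that each vertex of $\delta V$ has a neighbor in $V$. For fixed $\alpha_0>0$ and $t\ge0$, the field $u$ obeys
\begin{align}
\sum_{y\sim x}[u(x)-u(y)]+\alpha_0[1+\eta(x)]\,u(x)&=f(x), && x\in V,\label{eq:diff}\\
t\,u(x)+\sum_{y\in V,\ y\sim x}[u(x)-u(y)]&=g(x), && x\in\delta V,\label{eq:bc}
\end{align}
where $\eta$ is the \emph{vertex potential}. The left-hand sides define a symmetric matrix $H_\eta=H_0+\alpha_0D_\eta$, where $D_\eta$ is diagonal, with entries $\eta$ on $V$ and $0$ on $\delta V$. When $H_\eta$ is invertible, its inverse is the Green's function $G_\eta$. Given receivers $R\subset\delta V$ and sources $S\subset\delta V$, the inverse problem is to find $\eta$ from the \emph{scattering data} $\phi=\Phi(\eta)$, where
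\[
\Phi(\eta)(r,s)=G_0(r,s)-G_\eta(r,s),\qquad r\in R,\ s\in S.
\]

The inverse Born series \cite{MOS,MS} expands $\eta$ in powers of $\phi$. The main theorem of Chung, Gilbert, Hoskins and Schotland \cite[Theorem 5]{CGHS} gives an explicit radius within which this series converges to $\eta$. Their proof counts zeros with Rouch\'e's theorem in several complex variables, and then applies the analytic implicit function theorem. Hoskins and Schotland \cite{HS} later treated Banach spaces. They obtain convergence, in a smaller ball, from Harris's theorem on Bloch radii \cite{Harris}. They then bound the tail by Cauchy's estimates and identify the limit by a Lipschitz estimate. Recent applications rely on their result \cite{MMS,SY}.

Here we prove the theorem of \cite{CGHS} directly, starting from two known ideas. The first is Cauchy's method of majorants for reverting a power series; see \cite{Knopp} for the scalar case, \cite{Barrett} for vector spaces, and \cite{MMS} for its use on forward Born series. The second is the iteration of Markel, O'Sullivan and Schotland \cite{MOS}, whose relation to the inverse series is discussed in \cite{BGV,IM}. The usual majorant argument would take three steps: dominate the series by the solution of a scalar equation, show that its sum reproduces the data, and show that $\Phi$ is injective on a ball. Our observation is that these steps merge into one if \emph{the remainder after $N$ terms is treated as the term of degree $N+1$}. The inequality that controls the terms then also controls the distance from the partial sums to $\eta$.

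The statement in \cite{CGHS} does not name a class of potentials. The forward problem is asserted there to be well posed for $\eta\ge0$, while the proof identifies the limit among the potentials in a ball about the origin. We cover both classes.

Section~\ref{sec:born} contains the complete proof, including the estimates on the forward series. Section~\ref{sec:example} gives an example showing that the theorem is false if the potential is left entirely unrestricted.

\section{Inverse Born series}\label{sec:born}

\subsection{Forward Born series}

Fix $p,q\in[1,\infty]$ with $1/p+1/q=1$. Vectors may be real or complex, and inequalities between vectors or matrices are entrywise. Write $G_0^{U;W}$ for the block of $G_0$ with rows in $U$ and columns in $W$. We first record the standard consequences of the minimum principle.

\begin{lemma}\label{lem:mono}
If $\eta\ge0$, then $H_\eta$ is invertible, and $0\le\Phi(c\eta)\le\Phi(\eta)$ for $0\le c\le1$.
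\end{lemma}

\begin{proof}
Suppose that $u$ is real, $H_\eta u\ge0$ and $\min u<0$. If the minimum is attained in $V$, the left side of \eqref{eq:diff} is negative there. Otherwise it is attained only on $\delta V$, and the left side of \eqref{eq:bc} is negative there. Both cases are impossible, so $H_\eta u\ge0$ implies $u\ge0$. Hence $H_\eta$ is invertible and $G_\eta\ge0$. The identity $G_\xi-G_\zeta=\alpha_0G_\xi D_{\zeta-\xi}G_\zeta$ now gives $G_0\ge G_{c\eta}\ge G_\eta$.
\end{proof}

The forward operators are the multilinear maps\footnote{The formula printed in \cite{CGHS} has the opposite overall sign. The sign used here is the one for which \eqref{eq:born} holds. It affects none of the constants.}
\begin{equation}\label{eq:Km}
K_m(\xi_1,\dots,\xi_m)(r,s)=-(-\alpha_0)^m\,G_0^{r;V}D_{\xi_1}G_0^{V;V}D_{\xi_2}\cdots G_0^{V;V}D_{\xi_m}G_0^{V;s},
\end{equation}
where the diagonal matrices are restricted to $V$. The constants of \cite{CGHS} are
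\[
\mu_p=\alpha_0\max_{v\in V}\|G_0^{V;v}\|_q,\qquad
\nu_p=\alpha_0\,\Big\|\big(\|G_0^{r;V}\|_q\big)_{r\in R}\Big\|_p\,\Big\|\big(\|G_0^{V;s}\|_q\big)_{s\in S}\Big\|_p .
\]
The next estimate is also from \cite{CGHS}. We include its proof.

\begin{proposition}\label{prop:forward}
For all $m\ge1$,
\begin{equation}\label{eq:bound}
\|K_m(\xi_1,\dots,\xi_m)\|_p\le\nu_p\mu_p^{m-1}\|\xi_1\|_p\cdots\|\xi_m\|_p .
\end{equation}
If $\mu_p\|\eta\|_p<1$, then $H_\eta$ is invertible and
\begin{equation}\label{eq:born}
\Phi(\eta)=\sum_{m\ge1}K_m(\eta,\dots,\eta).
\end{equation}
\end{proposition}

\begin{proof}
H\"older's inequality gives $|G_0^{x;V}D_\xi w|\le\|G_0^{x;V}\|_q\|\xi\|_p\|w\|_\infty$. Apply this $m$ times, using the symmetry of $G_0$ and $\|\cdot\|_\infty\le\|\cdot\|_q$. For any two vertices $r$ and $s$, the right side of \eqref{eq:Km} then has modulus at most
\[
\alpha_0\|G_0^{r;V}\|_q\|G_0^{V;s}\|_q\,\mu_p^{m-1}\|\xi_1\|_p\cdots\|\xi_m\|_p .
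\]
Taking the norm in $\ell^p(R\times S)$ gives \eqref{eq:bound}. If $\mu_p\|\eta\|_p<1$, the same bound shows that the Neumann series $\sum_{m\ge0}(-\alpha_0G_0D_\eta)^mG_0$ converges. Its sum is the inverse of $H_0+\alpha_0D_\eta$, which gives \eqref{eq:born}.
\end{proof}

\subsection{Inverse Born series}

Suppose that $|V|=|R\times S|$ and that $K_1$ is invertible. Put
\[
\mcalK_1=K_1^{-1},\qquad C_p=\min_{\|\xi\|_p=1}\|K_1\xi\|_p=1/\|\mcalK_1\|_p .
\]
The \emph{inverse Born series} is the series $\psi_1+\psi_2+\cdots$, with $\psi_j$ homogeneous of degree $j$ in $\phi$, which formally solves $\Phi(\eta)=\phi$. Inserting it in \eqref{eq:born} and comparing degrees gives
\begin{equation}\label{eq:rec}
\psi_1=\mcalK_1\phi,\qquad
\psi_j=-\sum_{m\ge2}\ \sum_{i_1+\dots+i_m=j}\mcalK_1K_m(\psi_{i_1},\dots,\psi_{i_m}),\quad j\ge2,
\end{equation}
where all indices are positive.

This is the form of the recursion used in \cite{HS}, and it defines the same series as the recursion displayed in \cite{CGHS}. Indeed, \eqref{eq:rec} defines a formal power series $\Psi$ with $\Phi\circ\Psi=\mathrm{id}$, and the other recursion defines one with $\Psi'\circ\Phi=\mathrm{id}$. Therefore $\Psi'=\Psi'\circ\Phi\circ\Psi=\Psi$.

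The radii for the data and for the potential are
\[
r_p=\frac{C_p}{\mu_p}\left[1-2\frac{\nu_p}{C_p}\left(\sqrt{1+\frac{C_p}{\nu_p}}-1\right)\right],\qquad
\rho_p=\frac{1-\kappa}{\mu_p},\quad\text{where }\kappa=\sqrt{\frac{\nu_p}{C_p+\nu_p}} .
\]
We shall use only that they are positive, that $\mu_p\rho_p<1$, and that
\begin{equation}\label{eq:radii}
r_p+\sum_{m\ge2}\nu_p\mu_p^{m-1}\rho_p^m=C_p\rho_p .
\end{equation}
To check \eqref{eq:radii}, note that $r_p=(\sqrt{C_p+\nu_p}-\sqrt{\nu_p})^2/\mu_p=(C_p+\nu_p)(1-\kappa)\rho_p$. Since $\nu_p=(C_p+\nu_p)\kappa^2$, the geometric series equals $\nu_p\rho_p(1-\kappa)/\kappa=\kappa r_p$, and the right side equals $(1+\kappa)r_p$.

\begin{theorem}\label{thm:main}
Assume that $|V|=|R\times S|$, that $K_1$ is invertible, and that $\|\phi\|_p<r_p$ for some $p\in[1,\infty]$.
\begin{enumerate}
\item[(a)] Let $\phi$ be the scattering data of a potential $\eta$ such that either $\eta\ge0$ or $\|\eta\|_p\le\rho_p$. Then the inverse Born series converges to $\eta$, and for all $N\ge0$,
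\begin{equation}\label{eq:error}
\Big\|\eta-\sum_{j=1}^N\psi_j\Big\|_p\le\rho_p\left(\frac{\|\phi\|_p}{r_p}\right)^{N+1}.
\end{equation}
\item[(b)] With no assumption on the origin of $\phi$, the series converges absolutely to a potential $\psi$ with $\|\psi\|_p<\rho_p$ and $\Phi(\psi)=\phi$.
\end{enumerate}
\end{theorem}

For the proof we use the map iterated in \cite{MOS},
\[
T\xi=\mcalK_1\phi-\sum_{m\ge2}\mcalK_1K_m(\xi,\dots,\xi),\qquad\|\xi\|_p\le\rho_p .
\]
By \eqref{eq:born}, $T\xi=\xi$ if and only if $\Phi(\xi)=\phi$. The induction is the following lemma.

\begin{lemma}\label{lem:main}
Let $0<\theta<1$, $\|\phi\|_p\le\theta r_p$ and $\|\xi\|_p\le\theta\rho_p$. Then for every $N\ge0$ the iterate $T^N\xi$ is defined, and the remainder $e_N=T^N\xi-(\psi_1+\dots+\psi_N)$ satisfies
\begin{equation}\label{eq:ind}
\sum_{j=1}^N\frac{\|\psi_j\|_p}{\theta^{j}}+\frac{\|e_N\|_p}{\theta^{N+1}}\le\rho_p .
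\end{equation}
\end{lemma}

\begin{proof}
For $N=0$ this is the hypothesis on $\xi$. Let $N\ge1$, assume the claim for $N-1$, and put
\[
(x_1,\dots,x_N)=(\psi_1,\dots,\psi_{N-1},e_{N-1}).
\]
Then $T^{N-1}\xi=\sum_i x_i$ and $\sum_i\theta^{-i}\|x_i\|_p\le\rho_p$. In particular $\sum_i\|x_i\|_p\le\rho_p$, so $T^N\xi$ is defined, and multilinearity gives the absolutely convergent expansion
\begin{equation}\label{eq:expand}
T^N\xi=\mcalK_1\phi-\sum_{m\ge2}\ \sum_{1\le i_1,\dots,i_m\le N}\mcalK_1K_m(x_{i_1},\dots,x_{i_m}).
\end{equation}
Assign degree $1$ to $\mcalK_1\phi$ and degree $i_1+\dots+i_m$ to the general term. Because $m\ge2$, no term of degree at most $N$ involves $x_N$. So by \eqref{eq:rec}, the terms of degree $j$ add up to $\psi_j$ for each $j\le N$. The other terms, whose degrees are at least $N+1$, therefore add up to $e_N$.

By the triangle inequality, the left side of \eqref{eq:ind} is at most the sum of the norms of all the terms in \eqref{eq:expand}, with a term of degree $d$ weighted by $\theta^{-d}$. By \eqref{eq:bound} and \eqref{eq:radii}, this sum is at most
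\[
\frac1{C_p}\bigg[\frac{\|\phi\|_p}{\theta}+\sum_{m\ge2}\nu_p\mu_p^{m-1}\Big(\sum_{i=1}^N\frac{\|x_i\|_p}{\theta^{i}}\Big)^{m}\bigg]
\le\frac1{C_p}\bigg[r_p+\sum_{m\ge2}\nu_p\mu_p^{m-1}\rho_p^m\bigg]=\rho_p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta$ with $\|\phi\|_p/r_p<\theta<1$.

(a) Whenever $\|\xi\|_p\le\rho_p$, it follows from \eqref{eq:bound}, \eqref{eq:born} and \eqref{eq:radii} that
\begin{equation}\label{eq:lower}
\|\Phi(\xi)\|_p\ge\Big(C_p-\sum_{m\ge2}\nu_p\mu_p^{m-1}\rho_p^{m-1}\Big)\|\xi\|_p=\frac{r_p}{\rho_p}\,\|\xi\|_p .
\end{equation}
If we had $\eta\ge0$ and $\|\eta\|_p>\rho_p$, then Lemma~\ref{lem:mono} with $c=\rho_p/\|\eta\|_p$ and \eqref{eq:lower} would give $\|\phi\|_p\ge\|\Phi(c\eta)\|_p\ge r_p$, contrary to assumption. So $\|\eta\|_p\le\rho_p$ in both cases, and \eqref{eq:lower} improves this to $\|\eta\|_p\le\theta\rho_p$. Now apply Lemma~\ref{lem:main} with $\xi=\eta$. Since $T\eta=\eta$, it gives
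\[
\|\eta-(\psi_1+\dots+\psi_N)\|_p=\|e_N\|_p\le\rho_p\theta^{N+1}.
\]
Letting $\theta$ decrease to $\|\phi\|_p/r_p$ proves \eqref{eq:error}.

(b) Apply Lemma~\ref{lem:main} with $\xi=0$. It gives $\sum_j\|\psi_j\|_p\le\theta\rho_p$ and $e_N\to0$. Thus the series converges absolutely, and its sum $\psi$ is the limit of $T^N0$. The series defining $T$ converges uniformly, so $T$ is continuous and $T\psi=\psi$.
\end{proof}

\begin{remark}
The argument in \cite{CGHS} identifies the limit in any ball $\|\eta\|_p<z$ with $0<z<1/\mu_p$ and $\|\phi\|_p<h(z)$, where $h(z)=C_pz-\nu_p\mu_pz^2/(1-\mu_pz)$. Part (a) covers all of these balls. Indeed, $h$ is concave and $h(\rho_p)=r_p$, so a potential with $\rho_p<\|\eta\|_p<z$ satisfies
\[
\|\Phi(\eta)\|_p\ge h(\|\eta\|_p)\ge\min\{r_p,h(z)\}>\|\phi\|_p
\]
and cannot have data $\phi$.
\end{remark}

\begin{remark}
The truncation error is estimated in \cite[Theorem 10]{CGHS} by a separate argument on polydiscs. That bound has ratio $\|\phi\|_p/(\tau r_p)$ and a prefactor containing $(1-\tau)^{-|V|}$, where $\tau<1$. The bound \eqref{eq:error} has a smaller ratio and no such factor.
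\end{remark}

\begin{remark}
The proof of Lemma~\ref{lem:main} uses the data only through $\|\mcalK_1\phi\|_p\le\theta r_p/C_p$. Hence the series converges absolutely under the weaker condition $\|\mcalK_1\phi\|_p<r_p/C_p$, which is the variant noted in \cite{CGHS}. The same proof gives convergence of the series \eqref{eq:rec} in any real or complex Banach spaces where \eqref{eq:bound} holds, with $\mcalK_1$ any nonzero bounded operator and $C_p=1/\|\mcalK_1\|$.
\end{remark}

\section{An example with a potential of mixed sign}\label{sec:example}

This section is not needed for the proof. It shows that the condition on $\eta$ in Theorem~\ref{thm:main}(a) cannot be deleted, even if the absorption is positive and the forward series converges.

\begin{proposition}
There are a graph with $|V|=|R\times S|=4$ and parameters $\alpha_0,t>0$ for which $K_1$ is invertible, but $\Phi(\eta)=0$ for some $\eta\ne0$ with $1+\eta>0$ and $\mu_p\|\eta\|_p<1$. The inverse Born series for these data converges to $0$, and not to $\eta$.
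\end{proposition}

\begin{proof}
Let $V=\{1,2,3,4\}$, with edges $12$, $34$, $13$ and $24$. Attach $k_i$ boundary leaves to vertex $i$, where $(k_1,k_2,k_3,k_4)=(2,2,1,1)$. The sources are one leaf at $1$ and one leaf at $2$. The receivers are the leaves at $3$ and $4$. Take $\alpha_0=1$ and $t>0$, and put
\[
\varepsilon=\frac{t}{1+t},\qquad d_i=3+k_i\varepsilon+\eta(i).
\]
By \eqref{eq:bc}, a leaf $y$ attached to $i$ has $u(y)=(u(i)+g(y))/(1+t)$. With $f=0$ and $g$ supported on $S$, equation \eqref{eq:diff} becomes
\[
\begin{pmatrix}d_1&-1\\-1&d_2\end{pmatrix}v-w=\frac{g|_S}{1+t},\qquad
\begin{pmatrix}d_3&-1\\-1&d_4\end{pmatrix}w=v,
\]
where $v=(u(1),u(2))^T$ and $w=(u(3),u(4))^T$. Eliminating $v$, we find that
\[
G_\eta^{R;S}=\frac{M_\eta^{-1}}{(1+t)^2},\qquad
M_\eta=\begin{pmatrix}d_1d_3&-d_1-d_4\\-d_2-d_3&d_2d_4\end{pmatrix},
\]
and that $H_\eta$ is invertible exactly when $M_\eta$ is.

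At $\eta=0$ we have $(d_1,d_2,d_3,d_4)=(a,a,b,b)$, with $a=3+2\varepsilon$ and $b=3+\varepsilon$. Since $K_1$ is the derivative of $\Phi$ at $0$, the equation $K_1\xi=0$ says that the derivative of $M_\eta$ at $0$ in the direction $\xi$ vanishes:
\[
\xi(1)+\xi(4)=\xi(2)+\xi(3)=b\,\xi(1)+a\,\xi(3)=b\,\xi(2)+a\,\xi(4)=0 .
\]
Thus $b\,\xi(1)=a\,\xi(2)$ and $b\,\xi(2)=a\,\xi(1)$. As $a>b>0$, this forces $\xi=0$. Hence $K_1$ is invertible.

The potential $\eta=\varepsilon(-1,-1,1,1)$ satisfies $1+\eta>0$ and has $(d_1,d_2,d_3,d_4)=(b,b,a,a)$. So $M_\eta=M_0$ and $\Phi(\eta)=0$. As $t\to0$ we have $\eta\to0$, while $\mu_p$ stays bounded because $H_0$ is also invertible at $t=0$. Therefore $\mu_p\|\eta\|_p<1$ for small $t$.
\end{proof}

\end{document}
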